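\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Non-perturbative bounds on the roughness of quasi-static cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface left by a slow tensile (mode I) crack is analyzed without expanding in the disorder. Elasticity is kept to first order in the slopes. Pinning of the front, the dependence of the disorder on the height of the crack, and a random non-linear deflection law are all treated exactly, in a lattice model. Mean square height differences are bounded above and below by logarithms with explicit coefficients, which coincide when the deflection law is linear. For the out-of-plane profile of the front the bounds hold even at the depinning threshold. For the crack surface they hold at every non-zero velocity, and at threshold the mean square width grows at most as the logarithm of the sample size. Residual stresses from finite defects, predicted earlier to give a squared logarithm, are shown to give a single one, whose amplitude is found in closed form for thermal mismatch.
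\end{abstract}
\maketitle

Fracture surfaces look self-affine over wide ranges of length, with a roughness exponent $\zeta\approx0.8$ in many materials~\cite{Mandel,BLP} and $\zeta\approx0.4$ in some brittle granular ones~\cite{Bonamy06,Review}. The theory of a single front moving slowly through an elastic solid gives much smoother surfaces. Larralde and Ball~\cite{LB}, and Ramanathan, Erta\c{s} and Fisher (REF)~\cite{REF}, found that under tensile loading the mean square height difference grows as the logarithm of distance. REF also predicted the square of a logarithm when finite defects produce residual stresses. Logarithmic roughness has since been seen in phase-separated glasses~\cite{Dalmas} and in numerical solutions of the equation for the crack path~\cite{Bares}.

The derivations of this law are linear, and they leave out three effects. First, the front is pinned and moves by avalanches. It wanders in its own plane, with an exponent close to $0.39$ at threshold~\cite{Rosso}, so points that interact elastically can be many grains ahead of one another. Second, the disorder met by the crack depends on the height it has reached. Pinning in this direction has been proposed as the origin of $\zeta\approx0.4$~\cite{Bonamy06}. Third, grains and weak planes deflect a crack non-linearly. Effects of these kinds have been included in simulations~\cite{Bares,Lebihain}, and REF state that non-linear terms are irrelevant at long scales. But irrelevance near the linear theory leaves room for a rough phase at strong disorder, and we know of no result that excludes one.

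In this paper we keep all three effects and bound the roughness from both sides. The main tool is an energy identity that holds for every order in which the parts of the front can advance. We apply it first to the front, then to the surface, and finally to residual stresses.

We find that none of the three effects produces a power law, however strong the disorder. If the toughness is a log-convex function of orientation, they cannot even raise the coefficient of the logarithm, for a moving crack, above its value in the linear theory. The squared logarithm does not occur, because mechanical equilibrium of the residual stress forbids it.

Let the crack run towards positive $x$ near the plane $y=0$, in an isotropic solid with Poisson ratio $0\le\nu\le1/2$. Its surface is $y=h(x,z)$. Its front is at $x=f(z)$ and has height $H(z)=h(f(z),z)$. To first order in the slopes, and on scales small compared with those of the loading, the energy release rate~\cite{Rice} and the mode II stress intensity factor~\cite{MGW} are
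\begin{align}
G&=G^\infty\,(1-|\partial_z|f),\nonumber\\
K_{\rm II}&=\frac{K_{\rm I}}{2}\,(s+A|\partial_z|H),\qquad A=\frac{2-3\nu}{2-\nu}.
\label{elastic}
\end{align}
Here $s=\partial_xh$ is the slope at the front, and $|\partial_z|$ multiplies a Fourier mode by $|k|$. Reflection in $y$ forbids a term linear in $h$ in $G$.

The direction of advance follows from a balance of torques~\cite{HK}, which we write as $-2K_{\rm II}/K_{\rm I}=\tau(s)-\chi$. The odd function $\tau$ is the logarithmic derivative of the local toughness with respect to orientation, and $\chi$ is a random bias. Solving for the slope gives $s=\phi(\chi-A|\partial_z|H)$, where $\phi$ is the inverse of $s+\tau(s)$. The long wavelength theory of REF corresponds to $\tau=0$, a straight front, and $\chi$ evaluated at $y=0$.

We measure lengths in units of the size of the heterogeneities. The solid is divided into prisms that have unit square cross section and extend along $y$. The prisms at $z=l$ form column $l$, and there are $L\ge4$ columns with periodic boundary conditions. The operator $|\partial_z|$ becomes the matrix $\Lambda_0$ with eigenvalues $2|\sin(k/2)|$. Its elements are the periodic sums of $4/[\pi(1-4l^2)]$. Thus the off-diagonal elements are negative, the rows sum to zero, and the diagonal element lies between $1$ and $4/\pi$.

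For the heights we use $\Lambda=\Lambda_0+1/L$, where the small extra term keeps the mean height from drifting. The kernel of $\Lambda^{-1}$ is
\begin{align}
g(l)&=\frac1L\sum_k\frac{\cos kl}{2|\sin(k/2)|+1/L}\nonumber\\
&=g(0)-\frac1\pi\ln(1+|l|)+O(1),
\label{green}
\end{align}
uniformly in $L$, with $|l|$ the distance on the ring. Below, $C$ denotes numerical constants that do not depend on $L$ or on the material, and $e_l$ is the unit vector of column $l$.

The crack starts from $f=H=0$. At step $t=1,2,\dots$ one column $l_t$ crosses one prism, so that $f_{l_t}$ increases by one. The column may be chosen by any rule that uses the present and past $f$, the toughnesses $\Gamma$ of the prisms reached, and independent random numbers. The load $G^\infty$ may be adjusted on the same information. We require only that the crack keep moving and that a column advance only if $G_l=G^\infty[1-(\Lambda_0f)_l]\ge0$. This covers extremal dynamics at the depinning threshold~\cite{Schmittbuhl} and thermally activated growth. It also covers the lattice form of the velocity law of REF, in which column $l$ advances at the rate
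\begin{equation}
v_l=\mu\max(G_l-\Gamma,0).
\label{rate}
\end{equation}
We call the sequence $l_1,l_2,\dots$ the \emph{history}.

In the same step the heights change according to
\begin{align}
H^t&=H^{t-1}+s_te_{l_t},\nonumber\\
s_t&=\phi_t\big(\chi_t-A(\Lambda\bar H^t)_{l_t}\big).
\label{path}
\end{align}
Here $\phi_t$ and $\chi_t$ belong to the prism being crossed, and $\bar H^t=(H^t+H^{t-1})/2$ is the front half way across it. The surface height $h(x,l)$ is the value of $H_l$ when $f_l=x$.

Each prism carries random fields $\Gamma$, $\phi$ and $\chi$ that vary with $y$, and the crack samples them at the height at which it arrives. Different prisms are independent and identically distributed. The joint distribution at one height is the same for all heights, and the correlations along $y$ are arbitrary. At a given height $\chi$ is Gaussian, with mean zero and any variance $D$, and is independent of the pair $(\Gamma,\phi)$. The function $\phi$, which may be correlated with $\Gamma$, is odd and continuously differentiable, with
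\begin{equation}
0\le a_-\le\phi'\le a_+,\qquad a_+A\Lambda_{00}\le2.
\label{mono}
\end{equation}
Since $\phi$ is monotone, Eq.~(\ref{path}) has a unique solution $s_t$. The last inequality says that a single prism cannot overcorrect the height, and it implies $a_+A\le2$. If $\tau$ is non-decreasing we may take $a_+=1$, and the inequality then holds automatically. A weak plane, which holds the crack until the torque exceeds a threshold, is a limiting case with $a_-=0$.

These non-linearities do not become weak when $s$ is small. Rescaling $H$, $\chi$, and the argument and value of $\phi$ by a common factor leaves the model unchanged.

We can now state the results. They refer to the steady state, reached as $x\to\infty$ at fixed $L$. Define
\begin{equation}
T_\pm=\frac{a_\pm D}{\pi A}.
\end{equation}
For every rule of advance, two points of the front a distance $|\Delta z|\ge1$ apart obey
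\begin{equation}
T_-(\ln|\Delta z|-C)\le\langle(\Delta H)^2\rangle\le T_+(\ln|\Delta z|+C).
\label{front}
\end{equation}
For the surface, let $S$ be the square of $h(x+\Delta x,z+\Delta z)-h(x,z)$ averaged over disorder and position, and let $r^2=\Delta x^2+\Delta z^2$. For every rule of advance and $|\Delta x|\le L$,
\begin{equation}
T_-(\ln|\Delta z|-C)\le S\le C\,T_+\ln L.
\label{global}
\end{equation}

A sharper upper bound involves the mean in-plane slope $B$ of the moving front. To define it, average $|f_i-f_j|$ over the moments at which column $l$ is about to advance, and over common translations of $i$, $j$ and $l$. Then $B$ is the smallest number for which this average is always at most $B|i-j|$. For $r\ge1$ and $(1+B)r\le L/2$,
\begin{equation}
S\le T_+\left(\sqrt{\ln[(1+B)r]}+C\right)^2.
\label{local}
\end{equation}
For the law (\ref{rate}) at mean velocity $v>0$, with bounded toughness and load, we will show that
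\begin{equation}
B\le(v_0/v)^{1/2},
\label{slope}
\end{equation}
where $v_0$ does not depend on $L$ or $v$. In a large sample $S/\ln r$ therefore lies asymptotically between $T_-$ and $T_+$, at any non-zero velocity and in any direction not parallel to $x$. The linear theory gives $D/(\pi A)$, which equals $T_+$ when $a_+=1$.

We begin the proof by removing the dependence of the disorder on $y$. A prism is first sampled when the front arrives at it. The height of arrival is fixed by prisms sampled earlier, and the new prism is independent of these. Given the whole past, the values found in it thus have the same distribution as its values at $y=0$. By induction on the steps, the process $(f,H)$ has exactly the statistics that it would have in a medium that is uniform along $y$.

In that medium the history and the functions $\phi_t$ are independent of all the $\chi$. We hold them fixed and average over them only at the end. The $\chi_t$ are then independent Gaussian variables. All the height differences of interest have the form
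\begin{equation}
X=H_i^{t_1}-H_j^{t_2},\qquad t_1\ge t_2,
\end{equation}
where $t_1$ and $t_2$ depend only on the history. For the front $t_1=t_2$. For the surface they are the steps at which the crack reaches the two points. Since $X$ is odd in the $\chi_t$, its mean is zero.

We use two standard inequalities for functions of Gaussian variables~\cite{BLM,Cacoullos}. For any non-random numbers $\eta_t$,
\begin{equation}
D\,\frac{\big\langle\sum_t\eta_t\,\partial X/\partial\chi_t\big\rangle^2}{\sum_t\eta_t^2}
\le\langle X^2\rangle\le
D\Big\langle\sum_t\Big(\frac{\partial X}{\partial\chi_t}\Big)^2\Big\rangle.
\label{gauss}
\end{equation}
The right side is the Gaussian Poincar\'e inequality. The left side follows by integrating $\langle X\sum\eta_t\chi_t\rangle$ by parts and applying the Cauchy--Schwarz inequality.

To find the derivatives, we vary Eq.~(\ref{path}) about the actual crack:
\begin{equation}
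\delta s_t=a_t\big[\delta\chi_t-A(\Lambda\,\delta\bar H^t)_{l_t}\big].
\label{tangent}
\end{equation}
Here $a_t$ is the value of $\phi_t'$ at that step. It depends on the disorder in a complicated way, but we need only $a_-\le a_t\le a_+$. Introduce a vector $\psi^t$ that evolves backwards,
\begin{equation}
\psi^{t-1}=\psi^t-Aa_tu_t\,\Lambda e_{l_t},\qquad
u_t=\frac{\psi^t_{l_t}}{1+\kappa_t},
\label{adjoint}
\end{equation}
with $\kappa_t=Aa_t\Lambda_{00}/2\le1$. With this choice $u_t$ is the $l_t$ component of $\bar\psi^t=(\psi^t+\psi^{t-1})/2$. We start from $\psi^{t_1}=e_i$ and call the vector obtained at step $t_2$ $w$. We then replace $w$ by $w-e_j$ and continue to $t=0$.

The change of a product over one step is the change of each factor times the midpoint value of the other, summed over the two factors. The change of $\psi\cdot\delta H$ at step $t$ is therefore
\[
u_t\,\delta s_t+Aa_tu_t(\Lambda\,\delta\bar H^t)_{l_t}=a_tu_t\,\delta\chi_t .
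\]
Summing over the steps, with $\delta H^0=0$, gives
\begin{equation}
\partial X/\partial\chi_t=a_tu_t.
\label{response}
\end{equation}

Now let $\tilde\psi$ be constructed in the same way, for the same history but with other coefficients $\tilde a_t$. By the same product rule, $\psi\cdot\Lambda^{-1}\tilde\psi$ changes at step $t$ by $A(a_t+\tilde a_t)u_t\tilde u_t$. The steps after $t_2$ add up to $g(0)-w\cdot\Lambda^{-1}\tilde w$. The remaining steps add up to $(w-e_j)\cdot\Lambda^{-1}(\tilde w-e_j)-\psi^0\cdot\Lambda^{-1}\tilde\psi^0$. Hence
\begin{equation}
A\sum_t(a_t+\tilde a_t)u_t\tilde u_t=\frac{V+\tilde V}{2}-\psi^0\cdot\Lambda^{-1}\tilde\psi^0,
\label{identity}
\end{equation}
where
\begin{equation}
V=2g(0)-2(\Lambda^{-1}w)_j
\label{V}
\end{equation}
and $\tilde V$ is defined likewise. This is the energy identity. Taking $\tilde a=a$ shows that $\psi\cdot\Lambda^{-1}\psi$ cannot grow in a backward step, and that
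\begin{equation}
2A\sum_ta_tu_t^2\le V.
\label{diss}
\end{equation}
With Eqs.~(\ref{gauss}) and (\ref{response}) this yields $\langle X^2\rangle\le a_+D\langle V\rangle/2A$.

For the lower bound we may assume $a_->0$ and $i\ne j$. Choose $\tilde a_t=a_-$, so that $\tilde u_t$ does not depend on the $\chi$. We show below that $\tilde\psi^0\to0$ in the steady state. Since $\psi^0$ is bounded, the last term of Eq.~(\ref{identity}) then drops out. By Eq.~(\ref{diss}),
\[
A\sum_ta_-u_t\tilde u_t\le\frac A2\sum_t(a_tu_t^2+a_-\tilde u_t^2)\le\frac{V+\tilde V}{4}.
\]
Subtracting this from Eq.~(\ref{identity}) leaves $A\sum a_tu_t\tilde u_t\ge(V+\tilde V)/4$ in every realization. We now put $\eta_t=\tilde u_t$ in Eq.~(\ref{gauss}), and use $\sum\tilde u_t^2\le\tilde V/(2Aa_-)$ and $(\langle V\rangle+\tilde V)^2\ge4\langle V\rangle\tilde V$. Together with the upper bound, the outcome is
\begin{equation}
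\frac{a_-D}{2A}\langle V\rangle\le\langle X^2\rangle\le\frac{a_+D}{2A}\langle V\rangle.
\label{sandwich}
\end{equation}

To see that $\tilde\psi^0\to0$, we first bound the in-plane width of the front. A step in column $l$ requires $(\Lambda_0f)_l\le1$. It raises this component by at most $4/\pi$ and lowers all the others. Thus $(\Lambda_0f)_l\le3$ at all times. The components sum to zero, so $\sum_l|(\Lambda_0f)_l|\le6L$. Each Fourier sum $\sum_lf_le^{-ikl}$ with $k\ne0$ is then at most $3L/|\sin(k/2)|$ in modulus, and
\begin{equation}
\max f-\min f\le W\equiv CL\ln L.
\label{width}
\end{equation}

It follows that every block of $\lfloor2WL\rfloor+1$ consecutive steps involves all the columns. If $\tilde\psi\cdot\Lambda^{-1}\tilde\psi$ were unchanged across a block, every $\tilde u_t$ in it would vanish. Then $\tilde\psi$ would be constant through the block and zero in every column. Each block is thus a strict contraction in a finite-dimensional space. There are finitely many possible blocks, so $\tilde\psi^0$ decays geometrically as $t_2\to\infty$, uniformly in the history. This completes the proof of Eq.~(\ref{sandwich}).

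For two points on the front, $w=e_i$. Then $V=2[g(0)-g(i-j)]$ whatever the history and the disorder, and Eq.~(\ref{front}) follows from Eq.~(\ref{green}).

More can be said if $a_-=a_+=a$. Then $H$ is linear in $\chi$, and the same calculation applies to any linear combination of the $H_l$. The front heights are exactly Gaussian, with covariance $(aD/2A)\Lambda^{-1}$, and are independent of the history. Their distribution bears no trace of the avalanches.

This special case has the algebra of Adler's overrelaxation method, in which each local update preserves a Gaussian measure~\cite{Adler}. The general argument is modelled on the variance bounds of Brascamp and Lieb~\cite{BL} and the backward equation of Helffer and Sj\"ostrand~\cite{HS}, both for equilibrium systems. Chatterjee has combined Gaussian inequalities with a backward random walk for monotone growth models with local, simultaneous updates~\cite{Chatterjee}. What allows us to treat a pinned crack is that Eq.~(\ref{identity}) requires neither a known steady state nor any regularity of the updates.

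We turn to the crack surface, for which $t_1>t_2$ and $V$ must be estimated. A backward step multiplies $\psi_{l_t}$ by $(1-\kappa_t)/(1+\kappa_t)\ge0$. If $\psi\ge0$, it also raises the other components and does not raise their total with $\psi_{l_t}$. Hence $u_t\ge0$ for $t_2<t\le t_1$, and $w$ is non-negative with sum at most one. For any vector $\rho$, Eq.~(\ref{adjoint}) gives
\begin{equation}
w\cdot\Lambda^{-1}\rho=(\Lambda^{-1}\rho)_i-A\sum_{t_2<t\le t_1}a_tu_t\,\rho_{l_t}.
\label{test}
\end{equation}
The choice $\rho=e_j$ shows that $V\ge2[g(0)-g(i-j)]$. This proves the lower bound in Eq.~(\ref{global}).

For an upper bound, take a window of $n$ consecutive columns that contains $i$ and $j$. Let $\rho=1/n$ in the window and $\rho=0$ outside. Averaging Eq.~(\ref{green}) over the window gives
\[
(\Lambda^{-1}\rho)_l=g(0)-\frac1\pi\ln(n+d_l)+O(1),
\]
where $d_l$ is the distance from $l$ to the window. Since $1+|l-j|\le n+d_l$, we have $g(l-j)\ge(\Lambda^{-1}\rho)_l-C$ for all $l$. Therefore $(\Lambda^{-1}w)_j\ge w\cdot\Lambda^{-1}\rho-C$.

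Let $M$ be the number of steps with $t_2<t\le t_1$ that fall in the window. It is the area swept there between the two arrivals. By Eq.~(\ref{diss}) and the Cauchy--Schwarz inequality, the term subtracted in Eq.~(\ref{test}) is at most $(V/2)^{1/2}(Aa_+M)^{1/2}/n\le\sqrt{VM}/n$. So $V\le(2/\pi)\ln n+C+2\sqrt{VM}/n$, which implies
\begin{equation}
\sqrt V\le\sqrt{(2/\pi)\ln n}+C+2\sqrt M/n.
\label{Vbound}
\end{equation}
The in-plane motion enters this bound only through $M$.

Take first $n=L$. Between the two arrivals each column advances by at most $|\Delta x|+2W$, so $M\le CL^2\ln L$ for $|\Delta x|\le L$. Then $V\le C\ln L$, which is the upper bound in Eq.~(\ref{global}).

Next fix a window and average over $x$ for the points $(x+\Delta x,i)$ and $(x,j)$, which may be reached in either order. A step counts towards $M$ when exactly one of the two points was reached before it. This is so for $|f_i-f_j-\Delta x|$ values of $x$. Each column makes one step per unit of $x$, so
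\[
\langle M\rangle\le n\,(|\Delta x|+B|\Delta z|)\le n(1+B)r.
\]
With $n=\lceil(1+B)r\rceil+1$ we have $\langle M\rangle\le n^2$. Equation~(\ref{local}) follows on taking the root mean square of Eq.~(\ref{Vbound}).

It remains to prove Eq.~(\ref{slope}). Suppose that $0\le\Gamma\le\Gamma_{\max}$, and that the load is kept between $G_{\min}>0$ and $G_{\max}$ so as to maintain the mean velocity $v$. An overline will denote an average over columns and over a long physical time. A step in column $l$ changes $f\cdot\Lambda_0f/2$ by at most $(\Lambda_0f)_l+1=2-G_l/G^\infty$. Since $f\cdot\Lambda_0f$ is never negative, $\overline{v_lG_l/G^\infty}\le2v$. Since $v_l\le\mu G_l$ whenever $v_l>0$,
\[
v^2\le\overline{v_l^2}\le2\mu G_{\max}v.
\]
In particular $\overline{v_l^2}\le(2\mu G_{\max})^2$. Moreover
\[
-(\Gamma_{\max}+v_l/\mu)/G_{\min}\le(\Lambda_0f)_l\le3,
\]
so $\overline{(\Lambda_0f)_l^2}$ is bounded independently of $L$ and $v$. By Parseval's identity this mean square equals $\overline{(f_{l+1}-f_l)^2}$. Sampling at the steps of column $l$ weights time by $v_l/v$, whose mean square is at most $2\mu G_{\max}/v$. The Cauchy--Schwarz inequality now gives Eq.~(\ref{slope}). As the threshold is approached, the logarithm in Eq.~(\ref{local}) thus grows by no more than $\frac12\ln(v_0/v)+O(1)$.

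The estimates also control rare fluctuations. For a given history, Eq.~(\ref{Vbound}) bounds $V$ by a number $V_*$ that does not depend on the $\chi$. Then $X$ is a Lipschitz function of the $\chi$ with squared constant $a_+V_*/2A$, and Gaussian concentration~\cite{BLM} gives
\begin{equation}
{\rm Prob}(|X|>y)\le2\exp\left(-\frac{Ay^2}{a_+DV_*}\right).
\end{equation}
No moment of the height difference can therefore have a positive global roughness exponent. Summing over pairs of points, the \emph{largest} height difference on an $L\times L$ patch is at most $C\sqrt{T_+}\ln L$ with probability tending to one, even at threshold. All the upper bounds also hold if $\chi$ is an odd Lipschitz function of a unit Gaussian variable, as a uniformly distributed bias is. In that case $D$ is the square of the Lipschitz constant.

The upper bounds survive a class of non-linear corrections to $K_{\rm II}$ as well. Add to the argument of $\phi_t$ a smooth term $N_t$ that is odd in the earlier slopes. It may be non-local and may depend on the history. Write $F_t=-A(\Lambda\bar H^t)_{l_t}$ and $\|\eta\|^2=\sum a_t\eta_t^2$. Suppose that for all variations about any surface, and up to any step,
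\begin{equation}
\|\delta N\|^2\le\lambda^2\Big(\sum_t\frac{\delta s_t^2}{a_t}+\|\delta F\|^2\Big),\qquad\lambda<1,
\label{relative}
\end{equation}
where steps with $a_t=0$ are omitted.

With $\eta=\delta\chi+\delta N$, Eq.~(\ref{tangent}) reads $a_t\eta_t=\delta s_t-a_t\delta F_t$. The sum $\sum\delta s_t\delta F_t$ telescopes to $-(A/2)\,\delta H\cdot\Lambda\,\delta H\le0$. The bracket in Eq.~(\ref{relative}) is therefore at most $\|\eta\|^2$, and $\|\eta\|\le\|\delta\chi\|/(1-\lambda)$. Since $\delta X=\sum a_tu_t\eta_t\le\|u\|\,\|\eta\|$, all the upper bounds hold with $D$ replaced by $D/(1-\lambda)^2$. We have not shown that exact three-dimensional elasticity satisfies Eq.~(\ref{relative}).

We now add residual stresses $\sigma^r$ with zero mean. Randomly placed finite defects give stress correlations that decay as $1/r^3$, and hence correlations of $K_{\rm II}$ that decay as $1/r^2$. From this dimensional count REF inferred a roughness $\ln^2r$. That conclusion requires the spectrum of $K_{\rm II}$ to diverge logarithmically at small wave vectors. We show that the spectrum is bounded.

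The stress of a finite defect has a bounded Fourier transform. The spectral density of $\sigma^r$, summed over components, is thus at most some $S_*$. Write the wave vector as ${\bf Q}=({\bf p},q_y)$, with ${\bf p}=(q,k)$ in the crack plane. Equilibrium requires $\sigma^r\cdot{\bf Q}=0$. The traction on that plane is therefore
\[
{\bf t}=\sigma^r\cdot\hat{\bf y}=\sigma^r\cdot(\hat{\bf y}-q_y{\bf Q}/Q^2),
\]
and the vector in brackets has length $p/Q$. The two-dimensional spectral density of ${\bf t}$ is then at most
\begin{equation}
S_*\int\frac{dq_y}{2\pi}\frac{p^2}{p^2+q_y^2}=\frac{S_*p}{2}.
\label{traction}
\end{equation}

As in REF, we evaluate the effect of this traction on a flat crack with a straight front. The half-plane weight functions~\cite{Bueckner,GR}, transformed in both $x$ and $z$, give
\begin{equation}
K^r_{\rm II}=\sqrt{\frac2P}\left[\Big(1+\frac{c|k|}{2P}\Big)t_x-\frac{ick}{2P}\,t_z\right],
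\label{weight}
\end{equation}
with $P=|k|+iq$ and $c=1-A\le2/3$. Hence $|K^r_{\rm II}|^2\le4|{\bf t}|^2/p$. By Eq.~(\ref{traction}), the added bias $\chi^r=-2K^r_{\rm II}/K_{\rm I}$ has a spectral density no larger than
\begin{equation}
D_r=8S_*/K_{\rm I}^2.
\end{equation}
In the linear theory the height spectrum is then at most $(D+D_r)/(q^2+A^2k^2)$, which gives a single logarithm. The mode I weight function is $\sqrt{2/P}$, so the same argument removes the squared logarithm from the in-plane roughness of the moving front.

The conclusion extends to the non-linear model if $\sigma^r$ is Gaussian, statistically symmetric under reflection in $y$, and independent of the other disorder. Its shear and normal tractions are then independent, so $\chi^r$ is independent of the history. The averages of $\chi^r$ over the prisms have a covariance matrix with eigenvalues at most $D_r$. The Poincar\'e inequality, and with it each upper bound on $\langle X^2\rangle$ in terms of $V$, holds with $D+D_r$ in place of $D$. The lower bounds follow as before by holding $\chi^r$ fixed.

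As an example, consider thermal mismatch in a two-phase solid with Young's modulus $E$. Let the isotropic stress-free linear strain $\epsilon$ have spectral density $S_\epsilon$ at small $Q$. Then $\sigma^r_{ij}=-E\epsilon\,(\delta_{ij}-Q_iQ_j/Q^2)/(1-\nu)$, and the shear traction is $E\epsilon\,q_y{\bf p}/[(1-\nu)Q^2]$. For ${\bf t}={\bf p}$ the bracket in Eq.~(\ref{weight}) equals $q-ic|k|/2$. Integrating over $q_y$, the linear theory gives the height spectrum
\begin{equation}
\frac{2E^2S_\epsilon}{(1-\nu)^2K_{\rm I}^2}\;\frac{q^2+c^2k^2/4}{(q^2+k^2)(q^2+A^2k^2)}.
\end{equation}
The angular integral of the second factor is $\pi(1+A)/(2Ap^2)$. Thermal mismatch therefore contributes
\begin{equation}
S\simeq\frac{2E^2S_\epsilon}{\pi(1-\nu)(2-3\nu)K_{\rm I}^2}\,\ln r
\label{thermal}
\end{equation}
at large $r$. The coefficient contains no cut-off and no property of the process zone. It could be compared with measurements on phase-separated glasses~\cite{Dalmas}, where other disorder would add to it.

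Within first-order elasticity, then, the logarithmic law holds at any strength of the disorder considered here. Dependence of the disorder on the height does not by itself give $\zeta\approx0.4$. The pinning picture of Ref.~\cite{Bonamy06} uses a random force that depends on $h$ and $z$ but persists along $x$, and the effect is lost when the crack meets independent material at each step. The observed power laws call for something outside the model, such as long-range correlations, steps and overhangs, damage ahead of the front, or sound waves.

Some questions remain open. Exactly at threshold we have proved bounds independent of $L$ for the front, but for the surface only $C\,T_+\ln L$, unless $B$ stays finite there. The lower bounds need $a_->0$, and they do not cover separations exactly along $x$. The feedback of $h$ on the energy release rate, which is of second order in the slopes, has not been included.

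A last remark concerns mixed loading. With any applied mode III, the in-plane slope $\partial_zf$ enters $K_{\rm II}$ at first order~\cite{GR,LP}. The avalanches then drive the height directly, and our argument does not bound their contribution. A slightly twisted crack near threshold is thus a natural place to look for quasi-static roughness that grows faster than a logarithm.

\end{document}
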